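# Optimal bounds on the efficiency of molecular motors from the discreteness of their fuel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic uncertainty relation bounds the efficiency of a molecular motor in terms of its velocity, its diffusion coefficient and the load. It does not use the fact that a motor consumes whole molecules. We show that this fact yields a stronger bound for any motor with a single fuel of known chemical potential and at most $M$ mechanical transitions per period, however many chemical states it has. The bound involves neighbouring Farey fractions, is optimal for every $M$, and reduces to the known one for $M\to\infty$. A second optimal bound, based on backward runs, forces the efficiency to zero at stall unless the load takes one of a discrete set of values. For $M=1$, the least fuel consumption compatible with the stepping probabilities follows in closed form. For an explicit motor, these results exceed by an arbitrarily large factor every bound on dissipation that uses only the load and the trajectory.

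## 1. Introduction

A molecular motor hydrolyzes a fuel, typically ATP, in order to move against a load $f$. Its efficiency $\eta$ is the mechanical power divided by the chemical power. Single-molecule experiments record the motion but usually not the fuel consumption, so $\eta$ has to be inferred. Throughout, we measure energies in units of $k_\mathrm{B}T$ and lengths in units of the period $d$ of the track.

The thermodynamic uncertainty relation $\sigma\ge v^2/D$ links the entropy production rate $\sigma$ to the velocity $v$ and the diffusion coefficient $D$ [2,3]. Pietzonka, Barato and Seifert [1] deduced from it the bound

$$\eta\le\frac{1}{1+v/Df}. \tag{1}$$

The underlying relation has been extended to finite times [4] and sharpened for networks with a known minimal affinity per link [5]. Other lower bounds on $\sigma$ use the effective affinity of an observed link [6], waiting times between observed transitions [7], hidden excursions between them [8], or a minimization over models that reproduce the data [9]. Reviews and comparisons are given in [10]. These estimators do not use the chemical potential $\mu$ of the fuel reaction, although the experimenter sets it.

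Bilancioni and Esposito [11] do use $\mu$. They regard the cycles of a network as gears and prove that $\eta$ cannot exceed the efficiency of the best thermodynamically feasible gear. Their bound makes no use of fluctuations.

In this paper, we combine the two kinds of information. If a motor has at most $M$ mechanical transitions per period, the affinity per step of each of its forward cycles lies in the discrete set

$$\mathcal G_M=\Big\{\frac nm\,\mu-f:\ n,m\in\mathbb Z,\ 1\le m\le M\Big\}. \tag{2}$$

Let $a_-\le v/D<a_+$ be neighbouring elements of $\mathcal G_M$, with $a_-$ replaced by zero if it is negative. Our main result is that, for $v,f>0$,

$$\eta\le\left[1+\frac{v}{Df}+\frac{D}{fv}\Big(a_+-\frac vD\Big)\Big(\frac vD-a_-\Big)\right]^{-1}, \tag{3}$$

and that no better bound in terms of $v,D,f,\mu,M$ exists. It is strictly stronger than (1) unless $v/D\in\mathcal G_M$. Close to stall, where (1) becomes trivial, we obtain the optimal bound (14) from the backward motion of the motor. For $M=1$, equation (23) gives the exact minimal fuel consumption at given stepping probabilities.

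## 2. Motor model with a discrete fuel

The states $i$ of the motor within one period form a finite connected network. Each transition $e$ from $i$ to $j$ has a rate $k_e>0$ and a reverse $\bar e$, and we call the pair a link. Parallel links and links from a state to itself are allowed. A transition changes the position $x$ by $\delta_e\in\{0,\pm1\}$ and converts an integer number $\nu_e$ of fuel molecules. Both quantities change sign under reversal. Local detailed balance requires

$$\ln(k_e/k_{\bar e})=F_i-F_j+\nu_e\mu-\delta_ef,\qquad \mu>0. \tag{4}$$

This is the model of [1] for a single net reaction, with the chemical potentials of bound nucleotides absorbed into the free energies $F_i$.

Links with $\delta_e\neq0$ are called mechanical, and $M\ge1$ is any upper bound on their number. The numbers of states and of other links are unrestricted. For example, the six-state model of kinesin [12] has $M=1$.

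Let $p_i$ be the stationary distribution and $q_e=p_ik_e$ the stationary fluxes. The velocity, the fuel consumption, the entropy production and the efficiency are

$$v=\sum_eq_e\delta_e,\quad \rho=\sum_eq_e\nu_e,\quad \sigma=\mu\rho-fv,\quad \eta=\frac{fv}{fv+\sigma}. \tag{5}$$

A cycle $C$ is a closed path that visits no state twice. If it advances the motor by $m_C$ and converts $n_C$ molecules, its affinity is

$$A_C=\sum_{e\in C}\ln(k_e/k_{\bar e})=n_C\mu-m_Cf,\qquad |m_C|\le M. \tag{6}$$

Hence $A_C/m_C\in\mathcal G_M$ whenever $m_C>0$. Neighbouring elements of $\mathcal G_M$ correspond to neighbouring Farey fractions $n_-/m_-<n_+/m_+$. In lowest terms, these obey [13]

$$n_+m_--n_-m_+=1,\qquad m_-+m_+>M. \tag{7}$$

We write $D(t)=\mathrm{Var}[x(t)-x(0)]/2t$, with long-time limit $D$. For any function $\psi_i$ of the state, define

$$u_e=\delta_e+\psi_j-\psi_i,\qquad \mathcal D[u]=\tfrac12\sum_eq_eu_e^2. \tag{8}$$

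An antisymmetric $u$ has this form exactly when its sum along every cycle $C$ equals $m_C$. If $\sum_{e\text{ from }i}k_eu_e=v$ in every state $i$, then $x+\psi-vt$ is a martingale, and therefore $D=\mathcal D[u]$.

## 3. The bound

We first bound $D(t)$ by the Cramér–Rao method [14]. Let $u$ minimize $\mathcal D[u]$ over $\psi$, so that $(q_e+q_{\bar e})u_e$ obeys Kirchhoff's law. The perturbed rates $k_e(1+\epsilon u_e)$ then leave $p$ stationary. They change the velocity by $\epsilon\sum_eq_eu_e\delta_e=2\epsilon\mathcal D[u]$. A trajectory of duration $t$ carries the Fisher information $2t\mathcal D[u]$ about $\epsilon$. The Cramér–Rao inequality thus gives $D(t)\ge\mathcal D[u]$ for every $t$.

Next, orient each link that carries a net current along that current. Its current $j_e=q_e-q_{\bar e}$ and its force $\phi_e=\ln(q_e/q_{\bar e})$ are then positive. By Kirchhoff's law, one can subtract aligned cycles one at a time until no current is left. This yields the uniform cycle decomposition of [5], $j_e=\sum_{C\ni e}J_C$ with $J_C>0$. For these cycles,

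$$A_C=\sum_{e\in C}\phi_e>0,\qquad v=\sum_CJ_Cm_C,\qquad \sigma=\sum_CJ_CA_C. \tag{9}$$

We use $q_e+q_{\bar e}=j_e\coth(\phi_e/2)$ and apply the Cauchy–Schwarz inequality to each cycle separately, in the spirit of [15]. Since $\sum_{e\in C}u_e=m_C$,

$$D(t)\ge\frac12\sum_CJ_C\sum_{e\in C}u_e^2\coth\frac{\phi_e}2\ge\sum_C\frac{J_Cm_C^2}{2\sum_{e\in C}\tanh(\phi_e/2)}\ge\sum_C\frac{J_Cm_C^2}{A_C}. \tag{10}$$

The discreteness of the fuel enters now. Every cycle of the decomposition satisfies

$$(A_C-a_-m_C)(A_C-a_+m_C)\ge0.$$

For $m_C\le0$, both factors are positive. For $m_C>0$, the ratio $A_C/m_C$ is a positive element of $\mathcal G_M$ and cannot lie strictly between $a_-$ and $a_+$. We multiply by $J_C/A_C$, sum over cycles, and use (9), (10) and $a_-a_+\ge0$. The result is

$$\sigma\ \ge\ (a_-+a_+)v-a_-a_+D\ =\ \frac{v^2}D+D\Big(a_+-\frac vD\Big)\Big(\frac vD-a_-\Big). \tag{11}$$

Inserting (11) into (5) proves (3). By (10), both remain true with $D(t)$ in place of $D$, so they also strengthen the finite-time bound [4].

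Equation (11) replaces the hyperbola $v^2/D$ by its chords between the values $v/D\in\mathcal G_M$. The gain in $\sigma/v$ is at most $\mu/M$, so (1) is recovered for $M\to\infty$.

The gear bound [11] reads $\sigma\ge b_+v$ for our class of motors, where $b_+$ is the least positive element of $\mathcal G_M$. Equation (11) coincides with it for $v/D\le b_+$. For all larger $v/D\notin\mathcal G_M$, it is strictly stronger than both earlier bounds.

## 4. The bound close to stall

The right-hand side of (11) vanishes with $v$. To obtain a bound that survives at stall, we use the backward motion. Define

$$V(t)=\sup\sum_r\big[x(s_r)-x(t_r)-M\big],\qquad K=\lim_{t\to\infty}\frac{\langle V(t)\rangle}{t}, \tag{12}$$

where the supremum runs over finite, possibly empty, families of disjoint intervals $[s_r,t_r]\subset[0,t]$. Thus $V$ adds up the backward runs after deducting $M$ periods from each. It is known as the downward truncated variation [16].

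Since $\langle V(t)\rangle$ is superadditive, the limit exists, and $\langle V(t)\rangle/t\le K$ at finite $t$. For $M=1$, $K$ is the rate at which a backward step directly follows a backward step.

Let $b_-\le0<b_+$ be the elements of $\mathcal G_M$ next to zero. Write $b_\pm=\mu n_\pm/m_\pm-f$ in lowest terms, and put

$$\kappa_+=\mathrm e^{m_+b_+}-1,\qquad \kappa_-=1-\mathrm e^{m_-b_-},\qquad \bar b=\frac{\kappa_+b_++\kappa_-b_-}{\kappa_++\kappa_-},\qquad c=\frac{(b_+-b_-)\kappa_+\kappa_-}{\kappa_++\kappa_-}. \tag{13}$$

We will show that

$$\sigma\ \ge\ \bar b\,v+cK\ =\ b_+v+c\,(K-v/\kappa_+). \tag{14}$$

This improves on the gear bound whenever $c>0$ and $K>v/\kappa_+$. For $f,v\ge0$ we have $f+\bar b\ge f+b_-\ge0$, so (14) implies $\eta\le fv/cK$. The constant $c$ is positive unless $f/\mu$ is a fraction with denominator at most $M$. Moreover, $K>0$ for any motor that has a cycle with $m_C\ne0$. Apart from these special loads, the efficiency therefore vanishes at stall, with a slope limited by observable quantities. Such behaviour is familiar from particular models of kinesin [12,17].

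**Cycle fluxes.** The proof uses the Markov chain on spanning trees of [18]. A tree $T$ with root $i$ assigns one outgoing transition to every other state, such that all paths lead to $i$. Its weight $w(T)$ is the product of the rates, and $Z=\sum_Tw(T)$.

Let the root be the current state of the motor. When the motor makes a transition $e$ from $i$ to $j$, we add $e$ to $T$ and then delete the outgoing transition of $j$. The intermediate graph $U=T\cup e$ has exactly one cycle $C$. The move is $U\setminus e\to U\setminus e'$, where $e'$ follows $e$ on $C$.

Under the distribution $w(T)/Z$, this move has the flux $w(U)/Z$, which is the same for all $e\in C$. The moves belonging to one $U$ thus form a closed loop with constant flux, which we call a rotation. Hence $w(T)/Z$ is stationary, and the root performs the stationary dynamics of the motor.

Let $W_C$ be the sum of $w(U)/Z$ over all $U$ with cycle $C$. Then $q_e=\sum_{C\ni e}W_C$. Reversing the cycle within $U$ relates $C$ to its reverse $\bar C$. We obtain the classical relations [19]

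$$v=\sum_CW_Cm_C,\qquad \sigma=\sum_CW_CA_C,\qquad W_C=\mathrm e^{A_C}W_{\bar C}, \tag{15}$$

where the sums now include both orientations of every cycle.

**Backward runs.** Assign to each state $l$ the height

$$h_l=x-(\text{displacement along the path in }T\text{ from }l\text{ to the root}),$$

and let $y=\min_lh_l$. The root has height $x$. The tree contains at most $M$ mechanical links, so $0\le x-y\le M$.

Consider the move $U\setminus e\to U\setminus e'$, where $e$ ends in $j$. If the path from $l$ first meets $C$ at a state other than $j$, it is extended by $e$, and $h_l$ is unchanged. If it first meets $C$ at $j$, it loses the part $C\setminus e$. In that case $h_l$ changes by $\delta_e+(m_C-\delta_e)=m_C$.

During one rotation, every height therefore changes exactly once, by $m_C$. Consequently, $y$ moves monotonically during a rotation, by $m_C$ in total. The mean rate of its downward motion is $\sum_{m_C>0}m_CW_{\bar C}$. Since $x(s)-x(t)-M\le y(s)-y(t)$, we conclude that

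$$K\le\sum_{C:\,m_C>0}m_CW_{\bar C}. \tag{16}$$

**Discreteness.** By (7), a cycle with $1\le m_C\le M$ has $(n_C,m_C)=z_+(n_+,m_+)+z_-(n_-,m_-)$ with integers $z_\pm$. They cannot both be positive, since $m_++m_->M$. They cannot both be non-positive, since $m_C\ge1$. Because $A_C=z_+m_+b_++z_-m_-b_-$, only two cases remain:

- $A_C\ge m_+b_+>0$, in which case $A_C/m_C\ge b_+$;
- $A_C\le m_-b_-\le0$, in which case $A_C/m_C\le b_-$.

The constants (13) satisfy $c=(b_+-\bar b)\kappa_+=(\bar b-b_-)\kappa_-$. In both cases, therefore,

$$(A_C/m_C-\bar b)\,(\mathrm e^{A_C}-1)\ge c. \tag{17}$$

By (15), a pair $C,\bar C$ with $m_C>0$ contributes $m_CW_{\bar C}$ times the left-hand side of (17) to $\sigma-\bar bv$. A pair with $m_C=0$ contributes $W_{\bar C}A_C(\mathrm e^{A_C}-1)\ge0$. Summing and using (16) proves (14).

## 5. Optimality

**The bound (11).** For any $v,D>0$, we construct motors with exactly these values and with $\sigma$ arbitrarily close to (11). Here $n_\pm/m_\pm$ denote the fractions belonging to $a_\pm$.

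Take a path of $m_0=\min(m_-,m_+)$ mechanical links, and two branches of $L$ links each that lead from its end back to its start. Branch $\pm$ contains $m_\pm-m_0$ mechanical links and converts $n_\pm$ molecules. The network has $\max(m_-,m_+)\le M$ mechanical links.

For $0<\lambda<1$, prescribe the following currents and forces per link, with the index $0$ referring to the common path:

$$J_+=\frac{\lambda v}{m_+},\quad J_-=\frac{(1-\lambda)v}{m_-},\quad J_0=J_++J_-,\quad \phi_0=\frac1L,\quad \phi_\pm=\frac{m_\pm a_\pm-m_0/L}{L}.$$

If $a_-=0$, we omit the branch $-$ and set $\lambda=1$ and $m_0=m_+$. For large $L$, all forces are positive. They fix the fluxes $q_e=J/(1-\mathrm e^{-\phi})$ and $q_{\bar e}=J/(\mathrm e^{\phi}-1)$.

On the three parts, put $u_e=\theta\phi$, with constants $\theta_0,\theta_\pm$ determined by

$$m_0\theta_0\phi_0+L\theta_\pm\phi_\pm=m_\pm,\qquad J_0\theta_0=J_+\theta_++J_-\theta_-. \tag{18}$$

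For large $L$, this linear system has a positive solution with $\theta_\pm\to1/a_\pm$. The first condition ensures that $u$ has the form (8). Now define

$$p_i=\frac1v\sum_{e\text{ from }i}q_eu_e,\qquad k_e=q_e/p_i. \tag{19}$$

A link contributes more than $J\theta$ to the sum at its start and more than $-J\theta$ to the sum at its end. By (18), $J\theta$ is conserved at every state, so $p_i>0$. Furthermore, $\sum_ip_i=(J_+m_++J_-m_-)/v=1$.

The fluxes obey Kirchhoff's law, so $p$ is stationary. The two basic cycles have the affinities $m_\pm a_\pm=n_\pm\mu-m_\pm f$, so (4) holds for suitable $F_i$. Finally, (19) is the martingale condition stated below (8). The diffusion coefficient is thus $D_L=\frac12\sum_{\text{links}}J\theta^2\phi^2\coth(\phi/2)$, and

$$\sigma=v[\lambda a_++(1-\lambda)a_-],\qquad D_\infty\equiv\lim_{L\to\infty}D_L=v\Big[\frac\lambda{a_+}+\frac{1-\lambda}{a_-}\Big]. \tag{20}$$

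For $\lambda=1$, the terms with $a_-$ are absent. These values saturate $\sigma\ge(a_-+a_+)v-a_-a_+D_\infty$.

If $a_->0$, then $v/a_+<D\le v/a_-$, so we can choose $\lambda$ with $D_\infty$ slightly below $D$. If $a_-=0$, then $D_\infty<D$ already, and $\sigma$ equals the bound. In both cases, $D_L<D$ for large $L$.

To make up the difference, attach a pausing state to any state $i$ by a non-mechanical link. Give this link the flux $(D-D_L)/\tau^2$ in both directions, and let $u=\tau$ on the transition that leaves the pausing state. In (19), this transfers the probability $(D-D_L)/v\tau$ from $i$ to the new state, which is admissible for large $\tau$. It leaves $v$ and $\sigma$ unchanged and raises the diffusion coefficient to exactly $D$. Hence (3) is the supremum of $\eta$ at given $v,D,f,\mu,M$.

**The bound (14).** Let $v\ge0$ and $K\ge v/\kappa_+$, which is the range where (14) is at least as strong as the gear bound. Let $n_\pm/m_\pm$ now belong to $b_\pm$, and put

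$$B_+=\frac{\kappa_-K+v}{\kappa_++\kappa_-},\qquad B_-=\frac{\kappa_+K-v}{\kappa_++\kappa_-}.$$

Connect the states $0,1,\dots,M$ in a chain by $M$ mechanical links with rate $\Gamma$ in both directions. For each sign, add a slow non-mechanical link from $m_\pm$ to $0$ that converts $n_\pm$ molecules. Its backward rate is $(M+1)B_\pm/m_\pm$, and its forward rate is larger by the factor $\mathrm e^{m_\pm b_\pm}$. These rates satisfy (4) with $F_i=-if$.

For $\Gamma\to\infty$, the stationary distribution becomes uniform. The velocity tends to $B_+\kappa_+-B_-\kappa_-=v$, and

$$\sigma\to B_+\kappa_+b_+-B_-\kappa_-b_-=\bar bv+cK. \tag{21}$$

The difference between $x$ and the state index changes only on the slow links. Their backward transitions lower it by $m_\pm$, at a total mean rate that tends to $B_++B_-=K$. This rate bounds the rate in (12) from above.

Slow transitions occur at a bounded rate, while a sweep of the chain takes a time of order $1/\Gamma$. All but a vanishing fraction of the slow backward transitions are therefore closely preceded by a visit to state $M$ and closely followed by a visit to state $0$. These visits delimit disjoint intervals in which $x$ drops by $M+m_\pm$. The rate in (12) thus tends to $K$, and (14) is saturated in the limit.

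## 6. Variants

**A single mechanical link.** For $M=1$, more detailed step counts lead to an exact solution. Let the forward step lead from state $1$ to a different state $2$. Let $q_\pm$ be the rates of forward and backward steps. Denote by $\alpha>0$ the probability that a forward step is followed by another one, and by $\beta>0$ the same for backward steps. Stationarity requires $q_+(1-\alpha)=q_-(1-\beta)$. Write $A_n=n\mu-f$, and choose the integer $l$ such that

$$A_l\le\ln(\alpha/\beta)<A_{l+1}. \tag{22}$$

The least fuel consumption compatible with these data is

$$\rho_{\min}=lv+\frac{(\alpha-\beta\mathrm e^{A_l})(q_--q_+\mathrm e^{-A_{l+1}})}{(1-\alpha-\beta)(1-\mathrm e^{-\mu})}, \tag{23}$$

so that $\eta\le fv/\mu\rho_{\min}$ for $f,v>0$.

To prove this, note that adding differences of an integer state function to $\nu_e$ only redefines the $F_i$. We may therefore take $\nu=0$ on the mechanical link. Cutting the trajectory at its visits to $1$ and $2$ leaves steps, returns to the same state, and hidden passages between the two states.

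By (4), returns that convert $n$ molecules are $\mathrm e^{n\mu}$ times as frequent as their reverses. Their net consumption is thus non-negative. Let $X_n$ be the rate of passages from $2$ to $1$ that convert $n$ molecules, and $Y_n$ the rate of their reverses. The totals satisfy $X-Y=v$. Comparing each path with its reverse gives

$$Y_n=X_nz_n\,q_+/q_-,\qquad z_n=\mathrm e^{-A_n}.$$

Ignoring returns, the motor leaves $2$ through a passage with probability $\xi=X/(X+q_-)$. It leaves $1$ through a passage with probability $\zeta=Y/(Y+q_+)$. Hence $\alpha=\xi(1-\zeta)/(1-\xi\zeta)$ and $\beta=\zeta(1-\xi)/(1-\xi\zeta)$. It follows that $\alpha+\beta<1$ and

$$X=\frac{q_-\alpha}{1-\alpha-\beta},\qquad Y=\frac{q_+\beta}{1-\alpha-\beta}. \tag{24}$$

Dropping the returns, we have

$$\sigma\ge\sum_nA_n(X_n-Y_n)=\sum_nX_nG(z_n),\qquad G(z)=(zq_+/q_--1)\ln z. \tag{25}$$

The function $G$ is strictly convex, and the mean of $z_n$ with weights $X_n/X$ is $\beta/\alpha$. All points $(z_n,G(z_n))$ lie on or above the line through the points with $n=l$ and $n=l+1$. The sum in (25) is therefore least when only these two values occur, with

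$$X_{l+1}=X\,\frac{1-\mathrm e^{A_l}\beta/\alpha}{1-\mathrm e^{-\mu}},\qquad X_l=X-X_{l+1}.$$

Its value is then $A_lv+\mu(X_{l+1}-Y_{l+1})$. With (5) and (24), this gives $\rho\ge\rho_{\min}$.

Equality holds for a two-state motor with $p_1=p_2=1/2$ and mechanical rates $2q_\pm$. It has two non-mechanical links, $n=l$ and $n=l+1$, with rates $2X_n$ and $2Y_n$. This motor reproduces the data and obeys (4) with $F_1-F_2=f+\ln(q_+/q_-)$.

Applying Jensen's inequality to (25) instead gives the known bound $\sigma\ge v\ln(\alpha/\beta)$ [6,7]. By strict convexity, (23) is stronger unless $\ln(\alpha/\beta)=A_l$.

The relation between $X_n$ and $Y_n$ also holds for each duration of a passage separately. The duration-resolved totals can be reconstructed from waiting times [8]. Jensen's inequality at each duration gives the excursion-resolved estimator of [8], which dominates the waiting-time estimator [7]. Using the two-point minimum at each duration improves on both.

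**Further knowledge of the network.** Suppose that every cycle of positive affinity has an affinity per link of at least $\varepsilon$. Concavity of $\tanh$ gives $\sum_{e\in C}\tanh(\phi_e/2)\le A_C\tanh(\varepsilon/2)/\varepsilon$ in (10). Hence (11) holds with $D$ replaced by $D\tanh(\varepsilon/2)/(\varepsilon/2)$, also in the choice of $a_\pm$. Its first term is then the bound of [5], and its second term is an improvement. If the gears of a network are known, even with several fuels, their affinities per step can replace $\mathcal G_M$ in (11).

**Other efficiencies.** The sign of $f$ was not used in deriving (11). Let $sv$ denote its right-hand side. For an unloaded motor pulling a cargo with friction coefficient $\gamma$, the Stokes efficiency obeys $\gamma v^2/\sigma\le\gamma v/s$. For synthesis driven by a force $f^\mathrm{dr}=-f>0$, the efficiency is at most $1-s/f^\mathrm{dr}$. Since $s\ge v/D$, both results sharpen their counterparts in [1].

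**Continuous models.** In a spatially discretized ratchet, $x$ can be replaced by the net number of crossings of one fixed point per period, without changing $v$ or $D$. Then $M$ is the number of chemical states, however fine the grid. Equation (3) thus passes to the continuum whenever $v$, $D$ and $\sigma$ converge. A slowly relaxing elastic linker, however, is part of the network and can make $M$ large.

## 7. Analytical case study

We first evaluate (3). For $\mu=20$, $f=6$, $M=3$ and $v/D=2$, the neighbours are $a_-=2/3$ and $a_+=4$. The gear bound gives $\eta\le0.90$, equation (1) gives $\eta\le0.75$, and equation (3) gives $\eta\le9/14\simeq0.64$.

The gain can be much larger. For $M=1$, fixed $v/D<\mu$ and $f$ approaching $\mu$ from below, (11) tends to $\sigma\ge\mu v$. The better of the two earlier bounds remains $v^2/D$, which is smaller by the arbitrarily large factor $\mu D/v$.

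Now consider the two-state motor of section 6 with $0<f<\mu$ and $l=0$. It completes a period either by hydrolyzing one molecule or by slipping. Merging its two non-mechanical links into one does not change the statistics of $x(t)$. The merged motor is tightly coupled to a fuel of chemical potential $\mu'=f+\ln(\alpha/\beta)$ and dissipates $v\ln(\alpha/\beta)$.

No generally valid bound based on the load and the trajectory alone can therefore exceed $v\ln(\alpha/\beta)$. This includes all estimators in [1–4,6–9]. At stall, where $\alpha=\beta$, they all vanish, and so do the bounds of [5,11]. In contrast, (23) gives the exact dissipation

$$\sigma=\mu\,\frac{\alpha q_+}{1-2\alpha}\,\frac{(1-\mathrm e^{-f})(1-\mathrm e^{f-\mu})}{1-\mathrm e^{-\mu}}>0, \tag{26}$$

and (14) recovers the fraction $1-2\alpha$ of it.

Away from stall, take $\mu=20$, $f=12$, $\alpha=0.3$ and $\beta=0.2$. Then $q_+=8v$, $q_-=7v$ and $K=1.4v$, and the formulas above give the following values.

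| Information used | Upper bound on $\eta$ |
|---|---|
| Load and complete trajectory statistics | at best 0.97 |
| Gear bound [11] | 0.60 |
| Backward runs, equation (14) | 0.25 |
| Stepping probabilities, equation (23) | 0.14 (exact) |

This example also shows that neither of our two additional inputs can be dropped. The merged motor demonstrates this for $\mu$. If $\mu'/\mu=n/m$ is rational, we can join $m$ copies of the merged motor into one ring. The ring has the same trajectory statistics and the original $\mu$, and it dissipates only $v\ln(\alpha/\beta)$. It differs by having $M=m$.

## 8. Conclusion

The chemical potential of the fuel and the number of mechanical transitions restrict the cycle affinities of a motor to a discrete set. The gaps in this set strengthen the bound of [1] to the optimal bound (3). They also turn backward runs into evidence of fuel consumption, which keeps the bound (14) informative at stall. Neither result requires knowledge of the chemical states or their rates.

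Each bound is optimal for its own set of observables. The joint optimum for $v$, $D$ and $K$ remains open, as does a useful replacement for $M$ when the motor pulls a slow elastic cargo.
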